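# Re-entrant anomalous decay of massive scalar fields in Weyl and de Sitter black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the decay rate of scalar quasinormal modes depends on the multipole number $\ell$ for static black holes with a cosmological horizon. WKB calculations at fixed field mass $m$ indicate that the rate falls with $\ell$ (anomalous decay) below a critical mass, and that the lowest multipole lives longest above it. We prove an expansion that is uniform in $\ell/m$ and use it to decide the ordering. For the charged Weyl black hole, every large multipole has exactly one critical mass. However, the dominant mode of a sufficiently heavy field is the monopole if $Q/\lambda>2/41$ and the dipole if $Q/\lambda<2/41$. For every nonextremal Reissner–Nordström–de Sitter black hole, the anomalous order returns at large mass for all $\ell$ up to a fixed multiple of $m$. For Schwarzschild–de Sitter black holes without stable circular orbits we find a second critical mass, and we obtain the dominant multipole and the limiting spectral gap in closed form.

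## I. Introduction

Conformal Weyl gravity has motivated several black hole metrics. One of them [1] is a charged geometry with an event horizon, a cosmological horizon and an attractive inverse square term in the lapse function. Its quasinormal frequencies (QNFs) were computed for massless scalar fields in [2], and for massive ones by Bécar, González, Moncada and Vásquez [3]. They fall into a photon sphere (PS) family and a de Sitter (dS) family.

For a light scalar field, the damping of the PS modes decreases with $\ell$. This *anomalous decay rate* was analyzed for the Schwarzschild black hole in [4]. It has since been found for Schwarzschild–de Sitter (SdS) [5], Reissner–Nordström–de Sitter (RNdS) [6] and other backgrounds [7]. The main result of [3] is a WKB formula for the critical mass at which the order reverses in the Weyl black hole. The picture drawn in these works is that, beyond the critical mass, the lowest multipole lives longest.

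That picture rests on a formal expansion in $1/\ell$ at fixed mass and on numerical data. The opposite limit was expanded formally by Konoplya [8]. His Eq. (27) for SdS already contains a term of order $\ell(\ell+1)/m^2$ that lowers the damping. The link between QNFs and unstable circular orbits is also known, for null [9] and timelike [10] orbits. Rigorous results cover resonances at the top of a barrier [11] and the large-$\ell$ spectrum of de Sitter black holes [12]. To our knowledge, none of these works orders the decay rates uniformly in $\ell$ and $m$, or identifies the least damped mode of a heavy field among all multipoles.

Our purpose is to settle both questions when $\ell$ or $m$ is large. We prove the reversal found in [3], and show that it is the only one at each large multipole. We then show that the accepted picture fails for heavy fields. In the Weyl black hole it fails precisely for the lowest pair of multipoles when the charge is below $2/41$ of the de Sitter radius. In RNdS it always fails, over a range of multipoles that grows with the mass.

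Section II describes the backgrounds and their circular orbits, and Sec. III states the uniform expansion. Section IV treats the PS modes, the dS modes and their dominance, and Sec. V contains our conclusions. The two technical arguments are given in the appendices.

## II. Four-dimensional black holes with a cosmological horizon

We consider
$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2 .$$
Here $f$ is real analytic near $[r_h,r_c]$, with $r_h>0$. It is positive inside this interval and has simple zeros at both ends, with surface gravities $\kappa_h$ and $\kappa_c$. We set the de Sitter radius $\lambda=\sqrt{3/\Lambda}$ equal to one, so our $Q$, $m$, $\omega$ are the tilded variables of [3]. The examples are
$$f_{\rm Weyl}=1-r^2-\frac{Q^2}{4r^2}\quad(0<Q<1),\qquad f_{\rm RNdS}=1-\frac{2M}{r}+\frac{e^2}{r^2}-r^2, \tag{1}$$
with $e=0$ for SdS.

A particle of mass $m$ and angular momentum $L$ moves in the potential $f(m^2+L^2/r^2)=h^{-2}v_p$, where
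$$h=(m^2+L^2)^{-1/2},\qquad p=h^2L^2\in[0,1],\qquad v_p=f\Big(1-p+\frac{p}{r^2}\Big). \tag{2}$$
We call $p$ *regular* if $v_p$ has a single critical point in $(r_h,r_c)$ and this point is nondegenerate. This is an open condition. The critical point is then an unstable circular orbit, whose Lyapunov exponent $\gamma(p)>0$ is given by $\gamma^2=-f^2v_p''/(2v_p)$.

With $S=2f-rf'+r^3f'$, the condition $v_p'=0$ gives
$$p=\frac{r^3f'}{S},\qquad \gamma^2=f'^2-\frac f2\Big(f''+\frac{3f'}{r}\Big),\qquad \frac{dp}{dr}=-\frac{4r^3\gamma^2}{S^2}. \tag{3}$$
The value $p=1$ is the photon sphere, and $p=0$ is a particle at rest at the maximum $r_0$ of $f$. Below, $\gamma'$ means $d\gamma/dp$. At $r_0$ we have $d\gamma^2/dr=-f\,(rf)'''/(2r)$, and hence
$$\gamma'(0)=\frac{f^3\,(rf)'''}{4r^4\gamma^3}\bigg|_{r=r_0}. \tag{4}$$

**Weyl black hole.** The orbit condition reads $p(r^2-Q^2/2)=(1-p)r^2(Q^2/4-r^4)$. The orbits therefore fill $Q^2/2\le r^2\le Q/2$, where $S>0$ and
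$$\gamma^2=4-\frac{3Q^2}{r^2}+\frac{Q^4}{4r^6},\qquad \frac{d\gamma^2}{dr}=-\frac{3Q^2f'}{r^4}\le0 .$$
Thus $\gamma\ge\gamma(0)=2\sqrt{1-Q}$. By (3), $p$ is strictly monotone in $r$, every $p$ is regular, and
$$\gamma'(p)=p\,g(p),\qquad g=\frac{3Q^2S^3}{8r^{10}\gamma^3}>0\quad\text{on }[0,1]. \tag{5}$$
The end values are $g(0)=12(1-Q)^{3/2}/Q^3$ and $g(1)=3Q(1-Q^2)^{3/2}/(4\sqrt2)$. The coefficient (4) vanishes for every $Q$, so heavy fields need a finer analysis in this background.

**Reissner–Nordström–de Sitter black hole.** The function $r^3f'/2=Mr-e^2-r^4$ is strictly concave, so it has at most two positive zeros. If $e\ne0$, one of them lies below $r_h$. If $e=0$, the only one is $M^{1/3}$. In both cases $p=0$ is regular, and
$$(rf)'''=-6-\frac{6e^2}{r^4}<0. \tag{6}$$

**Schwarzschild–de Sitter black hole.** The orbit condition is $p(r-3M)=(1-p)r^2(M-r^3)$, so $3M\le r\le M^{1/3}$, and
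$$\gamma^2=4-\frac{15M}{r}-\frac{M}{r^3}+\frac{6M^2}{r^4},\qquad \frac{d\gamma^2}{dr}=\frac{3M}{r^5}\,(5r^3+r-8M).$$
Since $27M^2<1$, the last factor has one simple zero $r_1$, which lies strictly inside the interval. Eliminating $M$ gives
$$5r_1^3+r_1=8M,\qquad \gamma^2(r_1)=\frac{(75r_1^2-1)(1-3r_1^2)}{32r_1^2},\qquad \frac{L^2}{m^2}\bigg|_{r_1}=\frac{r_1^2}{5}. \tag{7}$$
Hence every $p$ is regular when $r_1^2>1/75$, that is, when
$$\frac{12}{15^4}<M^2<\frac1{27}. \tag{8}$$
This is the known range without stable circular orbits [13]. In this range $\gamma'$ has a single zero $p_1\in(0,1)$, and $\gamma''(p_1)>0$.

## III. Massive scalar field perturbations

Write the Klein–Gordon field as $e^{-i\omega t}Y_{\ell}(\Omega)\,\psi/r$, and put $dr_*=dr/f$ and $L^2=\ell(\ell+1)$. Then
$$-\frac{d^2\psi}{dr_*^2}+V\psi=\omega^2\psi,\qquad V=h^{-2}v_p+w,\qquad w=\frac{ff'}{r}. \tag{9}$$
We call $\omega$ a QNF if (9) has a nonzero solution such that $e^{i\omega r_*}\psi$ is analytic in $r$ at $r_h$ and $e^{-i\omega r_*}\psi$ is analytic in $r$ at $r_c$. The spectrum is symmetric under $\omega\to-\bar\omega$. We treat $L^2\ge0$ as a continuous variable and write $N=n+\frac12$.

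**Theorem 1.** *Let $I\subset[0,1]$ be a compact interval of regular values, and let $p\in I$.*

*(a) For each $n\ge0$ and all sufficiently small $h$ there is a QNF $\omega_n$, analytic in $(m^2,L^2)$, with*
$$\omega_n\sim h^{-1}\sum_{j\ge0}(ih)^j a_{n,j}(p),\qquad a_{n,0}=\sqrt{\max v_p},\qquad a_{n,1}=-N\gamma(p). \tag{10}$$
*The $a_{n,j}$ are real and analytic. The expansion is uniform on $I$, and each derivative in $m^2$ or $L^2$ gains a factor $h^2$ in the remainder.*

*(b) For each $C>0$ there are $h_C>0$ and $n_C$ such that, for $h<h_C$, every QNF with $\operatorname{Im}\omega\ge-C$ equals $\omega_n$ or $-\bar\omega_n$ for some $n\le n_C$.*

The proof is in Appendix A. Part (a) follows the standard barrier-top method [11]. We give the argument because we need uniformity in $p$ and control of derivatives. The series (10) is the perturbation series of an anharmonic oscillator, which is the series produced by the higher-order WKB method [14]. We keep the name PS modes for the $\omega_n$.

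The decay rate is
$$\Gamma_n=-\operatorname{Im}\omega_n=N\gamma(p)+h^2a_{n,3}(p)+O(h^4).$$
Using $\partial p/\partial L^2=m^2h^4$ and $m^2h^2=1-p$, we obtain
$$\frac{\partial\Gamma_n}{\partial L^2}=h^4D,\qquad D=Nm^2\gamma'(p)+B_n(p)+O(h^2), \tag{11}$$
where $B_n=(1-p)a_{n,3}'-a_{n,3}$. Neighbouring multipoles are compared through
$$d_\ell(m)=\Gamma_n(\ell+1,m)-\Gamma_n(\ell,m)=\int_{\ell(\ell+1)}^{(\ell+1)(\ell+2)}h^4D\;dL^2 . \tag{12}$$
The decay is anomalous when $d_\ell<0$. A *critical mass* is a zero of $d_\ell$.

## IV. Quasinormal modes

### A. Photon sphere modes

**The Weyl black hole.** By (5),
$$D=Ng(p)\,\frac{m^2L^2}{m^2+L^2}+B_n(p)+O(h^2). \tag{13}$$
The first term is at least $\frac12Ng\min(m^2,L^2)$. It decides the sign unless one of $m$ and $L$ stays bounded, so only the two numbers $B_n(1)$ and $B_n(0)$ are needed.

We take the first from the third-order WKB coefficient $\tilde\omega_2$ computed in Sec. IV A of [3]. At fixed $m$ it gives
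$$\Gamma_n=N\gamma(1)-Ng(1)\,\frac{m^2-m_c^2}{L^2}+O(L^{-4}),\qquad m_c^2=2+\frac{[17n(n+1)+9](1-Q^2)}{48Q^2}. \tag{14}$$
Hence $B_n(1)=-Ng(1)m_c^2$.

The second is calculated in Appendix B. At fixed $L$,
$$\Gamma_n(L)-\Gamma_n(0)=\frac{N(1-Q)^{3/2}}{Q^3m^4}\,L^2\,(6L^2+41Q-14)+O(m^{-6}). \tag{15}$$
Hence $B_n(0)=N(1-Q)^{3/2}(41Q-14)/Q^3$. The $m^2$ term of (14) and the $L^4$ term of (15) agree with the values of $g(1)$ and $g(0)$ obtained independently from the orbits.

**Theorem 2.** *Fix $0<Q<1$ and $n\geq 0$. There are $\ell_0$ and $m_0$ with the following properties.*

*(i) For each $\ell\ge\ell_0$ there is exactly one critical mass in $0\le m<\infty$. The decay is anomalous below it and normal above it, and it satisfies $m^2=m_c^2+O(\ell^{-2})$.*

*(ii) For $m\ge m_0$ we have $d_\ell(m)>0$ for every $\ell\ge1$, while*
$$d_0(m)=\frac{(2n+1)(1-Q)^{3/2}}{Q^3m^4}\,(41Q-2)+O(m^{-6}). \tag{16}$$

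*Proof.* By (13) there is $K>m_c$ such that $D>0$ whenever $m\ge K$ and $L\ge K$.

(i) For $m\le K$ and $L\to\infty$ we have $1-p=O(L^{-2})$. Equation (11) and its derivative then give
$$D=Ng(1)(m^2-m_c^2)+O(L^{-2}),\qquad \frac{\partial(h^4D)}{\partial m^2}=h^4\big[Ng(1)+O(L^{-2})\big].$$
For large $\ell$, (12) shows that $d_\ell$ is strictly increasing on $[0,K]$ and vanishes at a point with $m^2=m_c^2+O(\ell^{-2})$. It is positive for $m\ge K$.

(ii) For $L\le K$ and $m\to\infty$,
$$D=\frac{N(1-Q)^{3/2}}{Q^3}\,(12L^2+41Q-14)+O(m^{-2}).$$
The bracket exceeds $10$ when $L^2\ge2$. For large $m$ we therefore have $D>0$ on the whole range $L^2\ge2$. Equation (16) is (15) at $L^2=2$. ∎

For $Q<2/41$ the lowest pair of multipoles is thus in anomalous order at all sufficiently large masses. The threshold is the same for every overtone.

**Return of the anomalous decay in other backgrounds.** When (4) does not vanish, the leading term of (11) decides the order for heavy fields.

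**Theorem 3.** *Fix $n\geq 0$.*

*(i) Suppose that $p=0$ is regular and that $(rf)'''(r_0)\ne0$. There is $\delta>0$ such that, for all large $m$ and all $\ell\le\delta m$, $d_\ell(m)$ has the sign of $(rf)'''(r_0)$. In particular, the decay is anomalous throughout this range for every nonextremal RNdS black hole.*

*(ii) For SdS in the range (8) there is $m_1$ such that each sufficiently large $\ell$ has exactly one critical mass in $[m_1,\infty)$. It is*
$$m=\frac{\sqrt5}{r_1}\,\ell+O(1). \tag{17}$$
*The decay is normal between $m_1$ and this mass, and anomalous at all larger masses.*

*Proof.* (i) Choose an interval $[0,p_0]$ of regular values on which $\gamma'\ne0$. There $D=Nm^2\gamma'(p)+O(1)$ has the sign of (4) once $m$ is large. If $\delta$ is small and $\ell\le\delta m$, the integral (12) involves only this interval. The last assertion follows from (6).

(ii) Equation (11) and its derivatives give
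$$\frac{\partial^2\Gamma_n}{\partial (L^2)^2}=Nh^4\big[(1-p)^2\gamma''-2(1-p)\gamma'\big]+O(h^6),$$
$$\frac{\partial^2\Gamma_n}{\partial m^2\,\partial L^2}=Nh^4\big[(2p-1)\gamma'-p(1-p)\gamma''\big]+O(h^6).$$
Choose a small interval $J$ centred at $p_1$ on which the first bracket is positive and the second is negative. Outside the middle half of $J$, $|\gamma'|$ is bounded below. For $m\ge m_1$ with $m_1$ large, $D$ has the sign of $p-p_1$ there.

At fixed large $\ell$, $p$ decreases as $m$ grows, and it varies by $O(1/\ell)$ over the integral (12). Thus $d_\ell$ is first positive, then strictly decreasing while $p$ crosses $J$, and finally negative. It has exactly one zero.

By (11), $D$ can vanish only where $p=p_1+O(h^2)$. By (7) this means
$$L^2=\frac{r_1^2}{5}\,m^2+O(1), \tag{18}$$
which gives (17). ∎

For SdS at fixed $\ell$, the coefficient (4) reproduces the term of [8] mentioned in the Introduction. The critical mass (17) grows with $\ell$, whereas the one found in [5] stays bounded. It is therefore a second critical mass.

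### B. de Sitter modes

The dS family deforms the spectrum of empty de Sitter space,
$$\omega=-i\Big(\ell+2n+\tfrac32\pm\sqrt{\tfrac94-m^2}\Big).$$
For small SdS black holes this is a theorem [15]. The formula is used in [3] to estimate where the dominant family changes. For $m>3/2$ it predicts the mass-independent rates $\ell+2n+\frac32$.

Theorem 1(b) shows that this approximation cannot be continued to large mass at fixed $Q$. Every $p$ is regular for the Weyl black hole. Once $m^2+L^2$ is large, a given strip $\operatorname{Im}\omega\ge-C$ therefore contains no purely imaginary mode and no second tower. At fixed $\ell$, the rates of the modes in the strip tend to $(2n+1)\sqrt{1-Q}$ as $m\to\infty$.

The tables of [3] already show this trend. For $Q=1/2$, $\ell=0$ and $m=3$ they list the rates $0.776$, $2.126$, $3.571$ and $4.956$. The limiting values are $0.707$, $2.121$, $3.536$ and $4.950$.

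### C. Dominant modes

A mode is *dominant* if it has the smallest decay rate among all QNFs of all multipoles. That rate is the *spectral gap*.

**Theorem 4.** *Fix the background and let $m$ be sufficiently large.*

*(i) For the Weyl black hole, the dominant mode is $\omega_0$, with $\ell=0$ if $Q>2/41$ and with $\ell=1$ if $Q<2/41$. The gap is $\sqrt{1-Q}+O(m^{-2})$.*

*(ii) For a nonextremal RNdS black hole, no mode with $\ell\le\delta m$ is dominant, where $\delta>0$ depends only on the background.*

*(iii) For SdS in the range (8), with $5r_1^3+r_1=8M$, the dominant mode is $\omega_0$, and*
$$\ell_{\rm dom}=\frac{r_1}{\sqrt5}\,m+O(1),\qquad \text{gap}=\sqrt{\frac{(75r_1^2-1)(1-3r_1^2)}{128\,r_1^2}}+O(m^{-2}). \tag{19}$$

*Proof.* Take $C>\max_I\gamma$ in Theorem 1(b), and note that $h\le1/m$. For $1\le n\le n_C$ we have $\Gamma_n-\Gamma_0=n\gamma+O(h^2)>0$. Hence $\omega_0$ is the least damped mode of each multipole with $p\in I$.

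Statement (i) now follows from Theorem 2(ii) with $I=[0,1]$. Statement (ii) follows from Theorem 3(i) with $I=[0,p_0]$.

For (iii), the proof of Theorem 3(ii) shows that at fixed $m$ the rate $\Gamma_0$ first decreases and then increases with $L^2$. Its minimum lies at (18). The minimizing integer has $p=p_1+O(1/m)$, so its rate is $\frac12\gamma(p_1)+O(m^{-2})$. Equation (7) gives (19). ∎

In (iii) the effect survives the limit $m\to\infty$, since the monopole rate tends to the larger value $\frac12(3-9M^{2/3})^{1/2}$. For example, $M=3/100$ gives $r_1=1/5$. The gap then tends to $\sqrt{11/32}\approx0.586$, while the monopole rate tends to about $0.730$. As $M^2$ decreases to $12/15^4$, the ratio of the limiting gap to the limiting monopole rate tends to zero.

## V. Conclusions

For the Weyl black hole we have ordered the PS decay rates outside a bounded set of $(\ell,m)$. The critical mass of [3] is the limit of an exact crossing, which is unique at each large multipole. For heavy fields the PS modes dominate, but the longest-lived one is the dipole when $Q<2/41$.

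For general backgrounds, the order at large mass and $\ell\ll m$ is fixed by the sign of $(rf)'''$ at the maximum of $f$. This sign is negative for all RNdS black holes, so their heavy fields are never dominated by low multipoles. For SdS without stable orbits, the dominant mode sits on the least unstable circular orbit.

The thresholds $\ell_0$, $m_0$ and $m_1$ depend on the background and on the overtone, and we have not estimated them. The order of the lowest pair at exactly $Q=2/41$ requires the next term of (16). For SdS with stable orbits, where trapped modes enter [16], we have shown that $\ell\le\delta m$ cannot dominate, but we have not located the dominant mode.

## Appendix A: Proof of Theorem 1

All constants are uniform in $p\in I$. Put $z=r_*$, with the origin at the maximum of $v=v_p$. Write $v_0=v(0)$, $G=v_0-v$ and $E=h^2\omega^2$. Primes denote $z$-derivatives.

Near the two horizons, $r$ is a holomorphic function of $e^{2\kappa_hz}$ and of $e^{-2\kappa_cz}$, respectively. Hence $v$ and $w$ are holomorphic in a region $\{|\operatorname{Im}z|<\delta_0\}\cup\{|\operatorname{Re}z|>R_0\}$. There they are $O(e^{-2\kappa|\operatorname{Re}z|})$, together with their derivatives, where $\kappa$ is the relevant surface gravity. For real $t$, regularity gives
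$$v(t)\asymp e^{-2\kappa|t|},\qquad G(t)\ge c\min(t^2,1),\qquad -\operatorname{sgn}(t)\,v'(t)\ge c\,v(t)\min(|t|,1). \tag{A1}$$

For $\operatorname{Re}\omega>0$, the solutions near each end are $e^{\pm i\omega z}$ times convergent series in these exponentials. Suppose also that $\operatorname{Im}(e^{i\theta}\omega)>0$. Then $\omega$ is a QNF exactly when some nonzero solution decays at both ends of a contour going to $\pm e^{i\theta}\infty$.

**Step 1: the barrier top.** For small $\theta>0$, let
$$P=-h^2e^{-2i\theta}\partial_t^2+v(e^{i\theta}t)+h^2w(e^{i\theta}t)$$
act on $L^2(\mathbb R)$. Taylor expansion in $\theta$ and (A1) give
$$\operatorname{Im}\big[e^{i\theta}G(e^{i\theta}t)\big]=\theta\,(G+tG')+O\big(\theta^2\min(t^2,1)\big)\ge c\,\theta\min(t^2,1).$$
Fixing $\theta$, we obtain
$$\operatorname{Re}\langle ie^{i\theta}(P-v_0)u,u\rangle\ge c\int\big(h^2|u_t|^2+\min(t^2,1)|u|^2\big)\,dt-C_1h^2\|u\|^2. \tag{A2}$$

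Now replace $(1-p,p)$ by complex numbers $(\alpha,\beta)$ within a small fixed distance $\delta_1$ of it. Centre the contour at the displaced critical point. The function $G$ changes by $O(\delta_1\min(t^2,1))$, so (A2) persists, and $P$ is holomorphic in $(\alpha,\beta)$.

Set $t=\sqrt h\,y$ and $A_h=ie^{i\theta}(P-v_0)/h$. The coefficients of $A_h$ converge locally uniformly to those of the complex harmonic oscillator
$$A_0=-ie^{-i\theta}\partial_y^2-ie^{3i\theta}b^2y^2,\qquad b^2=\tfrac12G''(0).$$
Its eigenvalues $e^{i\theta}b\,(2n+1)$ are algebraically simple.

We claim that $(A_h+1)^{-1}-(A_0+1)^{-1}\to0$ in norm. Take $h_j\to0$, convergent parameters and $g_j\rightharpoonup g$ in $L^2$, and put $u_j=(A_{h_j}+1)^{-1}g_j$. By (A2), both $\|u_j\|_{H^1}$ and $\int\min(y^2,1/h_j)|u_j|^2dy$ are bounded. So $u_j$ is precompact in $L^2$.

Any limit lies in the form domain of $A_0$ and solves $(A_0+1)u=g$, which determines it. By compactness, $(A_0+1)^{-1}g_j$ has the same limit. This proves the claim.

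It follows that, in any fixed disc whose boundary avoids the spectrum of $A_0$, the spectrum of $A_h$ consists of one simple eigenvalue near each eigenvalue of $A_0$. These eigenvalues are holomorphic in $(\alpha,\beta)$, and their spectral projections are uniformly bounded.

Expand $A_h$ in powers of $\sqrt h$. The perturbation equations can be solved to all orders by polynomials times a Gaussian, which gives quasimodes with arbitrarily small power-law error. Applying the spectral projection shows that the formal eigenvalue series is a uniform asymptotic expansion of the true eigenvalue.

Parity removes the half-integer powers. For real parameters, the substitution $\hbar=ih$ formally turns $-P$ into the real oscillator $-\hbar^2\partial_z^2-v+\hbar^2w$. Thus
$$E\sim v_0-ih\,b\,(2n+1)+\cdots$$
is a real series in $ih$. Taking the square root gives (10), since $\gamma=b/\sqrt{v_0}$.

The expansion holds for $(m^2,L^2)=h^{-2}(\alpha,\beta)$ in a complex neighbourhood of radius $\delta_1h^{-2}$. Cauchy's estimates give the statement about derivatives. This proves (a). It also proves (b) in the region $|E-v_0|=O(h)$.

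**Step 2: bounded frequencies.** For small $h$ we have $V>0$. Self-adjointness then excludes $\operatorname{Im}\omega>0$, and conservation of the Wronskian excludes real $\omega\ne0$.

Suppose that QNFs with $|\omega|\le R$ exist along a sequence $h\to0$. We may assume that $\omega$ and $p$ converge. The function $H=e^{i\omega r_*}\psi$ is analytic at $r_h$ and solves
$$(fH_r)_r-2i\omega H_r=(V/f)\,H .$$
Put $r-r_h=2\kappa_hh^2\zeta/(1-p+p/r_h^2)$, and normalize $\sup_{|\zeta|\le1}|H|=1$. The equation bounds $H$ on every larger disc. A subsequence therefore converges to a nonzero entire solution of
$$\zeta H_{\zeta\zeta}+(1+\nu)H_\zeta=H,\qquad \nu=-i\omega/\kappa_h .$$
The power series recurrence shows that every such solution is a multiple of $\zeta^{-\nu/2}I_\nu(2\sqrt\zeta)$, even when $\nu$ is a negative integer.

Since $I_\nu'(x)/I_\nu(x)\to1$ as $x\to+\infty$, we have $\operatorname{Re}(\psi'/\psi)>0$ at a large fixed $\zeta_0$, for small $h$. The same argument gives $\operatorname{Re}(\psi'/\psi)<0$ at the corresponding point near $r_c$. Between these two points $V\ge c\,\zeta_0>R^2$. Therefore
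$$0<\int\big(|\psi'|^2+(V-\operatorname{Re}\omega^2)|\psi|^2\big)\,dz=\big[\operatorname{Re}\bar\psi\psi'\big]<0,$$
which is impossible.

**Step 3: large frequencies.** Let $\omega$ be a QNF with $\operatorname{Re}\omega>0$, $-C\le\operatorname{Im}\omega<0$ and $|\omega|>R$, where $R$ is large. Then $E$ is an eigenvalue of $P$, and $|\operatorname{Im}E|\le2C|E|/|\omega|$. By (A2),
$$\sin\theta\,(\operatorname{Re}E-v_0)\le|\operatorname{Im}E|+C_1h^2 .$$
Hence $|E|\le2v_0$, $\operatorname{Im}E=O(h)$ and $\operatorname{Re}E\le v_0+O(h)$. It remains to exclude the case $\operatorname{Re}Z\ge Ah$, where $Z=v_0-E$ and $A$ is a large constant.

Put $\Phi=V-\omega^2$. We use the Liouville–Green theorem (Ref. [17], Chapter 6, §§11 and 13). Suppose that $\Phi\ne0$ along a contour and that $\operatorname{Re}\xi$ increases along it, where $\xi=\int\sqrt\Phi\,dz$. Then there are solutions $\Phi^{-1/4}e^{\pm\xi}(1+\varepsilon_\pm)$ with $|\varepsilon_\pm|\le e^{c\mathcal J}-1$, where
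$$\mathcal J=\int\big(|\Phi''|\,|\Phi|^{-3/2}+|\Phi'|^2\,|\Phi|^{-5/2}\big)\,|dz| .$$

Fix small constants $\vartheta$ and $\epsilon$, and define $T_-<0<T_+$ by $v(T_\pm)=\epsilon|E|$. For small $\epsilon$, both $|T_\pm|$ exceed $R_0+1$. We choose $A$ and $R$ after $\vartheta$ and $\epsilon$. The contour has three kinds of pieces.

1. For $|t|\le1$ take $z=(1+i\vartheta)t$. By (A1), $|G(z)|\asymp t^2$ and $c\vartheta\le\arg G(z)\le C_2\vartheta$. For large $A$ we have $|\arg(Z+h^2w)|\le c\vartheta/2$. So $h^2\Phi=Z+h^2w-G$ has argument in $[-\pi+c\vartheta,\;c\vartheta/2]$ and modulus at least $c'(|Z|+t^2)$. Thus $\operatorname{Re}\xi$ increases, and the contribution to $\mathcal J$ is $O\big(h\int(|Z|+t^2)^{-3/2}dt\big)=O(1/A)$.

2. For $1\le|t|\le|T_\pm|$ take $z=t+i\vartheta\operatorname{sgn}t$. By (A1), $\operatorname{Im}v(z)\le-c\vartheta\,v(t)$. Also $|\operatorname{Im}E|\le2Cv(t)/(\epsilon R)$, so $\operatorname{Im}(h^2\Phi)\le-c\vartheta\,v(t)/2$. Again $\operatorname{Re}\xi$ increases, and the contribution is $O\big(h\int v^{-1/2}dt\big)=O(1/|\omega|)$.

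3. From the two end points continue along rays to $\pm e^{i\theta}\infty$. There $\sqrt\Phi=-i\omega\,(1+O(\epsilon))$, so $\operatorname{Re}\xi$ increases at a rate comparable to $|\omega|$. The derivatives of $\Phi$ are $O(|\omega|^2)$ and decay exponentially, so the contribution is $O(1/|\omega|)$.

For large $A$ and $R$, $\mathcal J$ is small. Each of the two solutions then grows at one end of the contour and decays at the other. No nonzero combination decays at both ends, so $\omega$ is not a QNF. This completes the proof of (b). ∎

## Appendix B: Large-mass expansion for the Weyl black hole

We derive (15) by evaluating a quantization integral of Dunham type [18] as a residue at $r=0$. Define
$$X=\frac{2r^2}{Q},\qquad u=X-1,\qquad \eta=\frac2Q-2,\qquad \Delta=\eta X-u^2,$$
$$\sigma=\frac{-i\omega}{2\sqrt{1-Q}},\qquad k=-i\sqrt{\frac{m^2}{4}-\frac5{16}} .$$
Primes now denote $X$-derivatives. With $\psi=r^{1/2}U$, Eq. (9) becomes
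$$\Delta(\Delta U')'=\big[\Delta(W-k^2)+\eta\sigma^2X\big]U,\qquad W=\frac{w_1}{X}+\frac{w_2}{X^2}, \tag{B1}$$
where $w_1=(L^2+\frac14)/(2Q)$ and $w_2=\frac3{16}$. The further substitution $U=H\exp\big(-\sigma\int u\,dX/\Delta\big)$ gives
$$(\Delta H')'-2\sigma uH'=\big[\sigma(\sigma+1)-k^2+W\big]H. \tag{B2}$$

**The formal series.** Insert $\sigma=k+\sum_{j\ge0}\sigma_jk^{-j}$ and $H=\sum_{j\ge0}H_jk^{-j}$, with each $H_j$ analytic at $u=0$. The leading order gives $H_0=u^n$ and $\sigma_0=-N$. Each later equation has the form
$$2(u\partial_u-n)H_j+2\sigma_ju^n=\text{known terms},$$
and it fixes a real $\sigma_j$.

On the rotated contour the exponential factor is a decaying Gaussian near $u=0$. After a cutoff, the truncated series are quasimodes of arbitrarily high order for the operator of Appendix A. The formal series is therefore the expansion of $\omega_n$.

The formal logarithmic derivative $\varphi=H'/H$ satisfies
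$$\Delta(\varphi'+\varphi^2)+(\Delta'-2\sigma u)\varphi=\sigma(\sigma+1)-k^2+W .$$
Solving this order by order requires only division by $u$. So every coefficient of $\varphi$ is rational, has poles only at $u=0$ and $X=0$, and is $O(1/X)$ at infinity.

The residue of $\varphi$ at $u=0$ is $n$. Call its residue at $X=0$ $\mathcal R$. Then $\varphi\sim(n+\mathcal R)/X$ at infinity, and the equation gives $(\sigma+N+\mathcal R)^2=k^2+\frac14$. That is,
$$\sigma=\sqrt{k^2+\tfrac14}-N-\mathcal R. \tag{B3}$$

**The residue.** The function $y=\Delta U'/U=-\sigma u+\Delta\varphi$ satisfies $\mathcal R=\operatorname{Res}_{X=0}(y/\Delta)$. With a dot denoting $\Delta\,d/dX$, it solves
$$\dot y+y^2=\Psi,\qquad \Psi=k^2F+\Delta W,\qquad F=1-2sX+X^2,\qquad s=1+\frac\eta2\Big(1-\frac{\sigma^2}{k^2}\Big).$$
The formal solution at $X=0$ with leading term $k(1-X)$ is unique. We may thus compute the WKB solution at fixed $s$, and insert the series for $s$ afterwards.

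At fixed $s$, the part of $y$ that is even in $k$ is a logarithmic derivative and contributes no residue. The odd part is
$$\Psi^{1/2}+\frac{\dot\Psi^2}{32\,\Psi^{5/2}}+\cdots$$
up to total derivatives. The omitted terms depend on $W$ only at order $k^{-5}$, and terms without $W$ are regular at $X=0$. Expanding in $W$ and integrating by parts,
$$\mathcal R=\operatorname{Res}_{X=0}\left[\frac{W}{2kF^{1/2}}+\frac1{k^3}\left(\frac{5W\dot F^2}{64F^{7/2}}-\frac{W\ddot F}{16F^{5/2}}-\frac{\Delta W^2}{8F^{3/2}}\right)\right]+O(k^{-5}).$$

At $X=0$ we have $\dot F^2=4s^2$ and $\ddot F=4s/Q+2$. Moreover $F^{-1/2}=1+sX+\cdots$ and
$$-\Delta F^{-3/2}=1+\Big(3s-\frac2Q\Big)X+\Big(\frac{15s^2-1}{2}-\frac{6s}{Q}\Big)X^2+\cdots .$$
Consequently
$$\mathcal R=\frac{w_1+w_2s}{2k}+\frac{\mathcal C(s)}{k^3}+O(k^{-5}), \tag{B4}$$
where, up to a function of $s$ that does not depend on $L$,
$$\mathcal C(s)=\frac{w_1}{16}\Big(5s^2-\frac{4s}{Q}-2\Big)+\frac{w_1^2}{8}\Big(3s-\frac2Q\Big)+\frac{w_1w_2}{8}\Big(15s^2-\frac{12s}{Q}-1\Big).$$

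**The decay rate.** Write $s=1+\sum_{j\ge1}s_jk^{-j}$. The definition of $s$ gives $s_1=\eta N$ and $s_3=\eta(N\sigma_1-\sigma_2)$. From (B3) and (B4),
$$\sigma_1=\frac18-\frac{w_1+w_2}{2},\qquad \sigma_2=-\frac{w_2\,\eta N}{2},\qquad \sigma_4=-\frac{w_2s_3}{2}-\eta N\,\frac{d\mathcal C}{ds}(1).$$
Thus $\sigma_2$ does not depend on $L$. Up to terms independent of $L$,
$$\sigma_4=-\frac{\eta N}{8}\left[3w_1^2+w_1\Big(5-\frac2Q\Big)+w_1w_2\Big(28-\frac{12}{Q}\Big)\right]=-\frac{\eta N}{64Q^2}\,L^2\,(6L^2+41Q-14).$$
Since $k$ is imaginary and the $\sigma_j$ are real,
$$\Gamma_n=2\sqrt{1-Q}\,\Big(N-\frac{\sigma_2}{k^2}-\frac{\sigma_4}{k^4}\Big)+O(m^{-6}).$$
Inserting $k^{-4}=16m^{-4}+O(m^{-6})$ and $\eta=2(1-Q)/Q$ gives (15). ∎

## References

1. F. Payandeh and M. Fathi, Int. J. Theor. Phys. **51**, 2227 (2012).
2. G. Fu et al., *Quasinormal modes and Hawking radiation of a charged Weyl black hole*, arXiv:2207.12927.
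3. R. Bécar, P. A. González, F. Moncada and Y. Vásquez, *Massive scalar field perturbations in Weyl black holes*, arXiv:2304.00663.
4. M. Lagos, P. G. Ferreira and O. J. Tattersall, *Anomalous decay rate of quasinormal modes*, arXiv:2002.01897.
5. A. Aragón, P. A. González, E. Papantonopoulos and Y. Vásquez, *Anomalous decay rate of quasinormal modes in Schwarzschild-dS and Schwarzschild-AdS black holes*, arXiv:2004.09386.
6. R. D. B. Fontana, P. A. González, E. Papantonopoulos and Y. Vásquez, *Anomalous decay rate of quasinormal modes in Reissner-Nordström black holes*, arXiv:2011.10620.
7. *Near-horizon geodesic instabilities and anomalous decay of quasinormal modes in Weyl black holes*, arXiv:2509.05164; R. Bécar, P. A. González, E. Papantonopoulos and Y. Vásquez, *Anomalous decay rate and greybody factors for regular black holes with scalar hair*, arXiv:2602.16972.
8. R. A. Konoplya, *Two regimes of asymptotic fall-off of a massive scalar field in the Schwarzschild-de Sitter spacetime*, arXiv:2401.17106.
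9. V. Cardoso, A. S. Miranda, E. Berti, H. Witek and V. T. Zanchin, *Geodesic stability, Lyapunov exponents and quasinormal modes*, arXiv:0812.1806.
10. J. Percival and S. R. Dolan, *Quasinormal modes of massive vector fields on the Kerr spacetime*, arXiv:2008.10621.
11. P. Briet, J.-M. Combes and P. Duclos, Commun. Partial Differ. Equ. **12**, 201 (1987); J. Sjöstrand, Lecture Notes in Math. **1256**, 402 (1987).
12. A. Sá Barreto and M. Zworski, Math. Res. Lett. **4**, 103 (1997); J.-F. Bony and D. Häfner, Commun. Math. Phys. **282**, 697 (2008); S. Dyatlov, arXiv:1101.1260.
13. Z. Stuchlík and S. Hledík, Phys. Rev. D **60**, 044006 (1999).
14. Y. Hatsuda, Phys. Rev. D **101**, 024008 (2020).
15. P. Hintz and Y. Xie, *Quasinormal modes of small Schwarzschild-de Sitter black holes*, arXiv:2105.02347.
16. *Quasibound state reminiscent in de-Sitter black holes: Quasinormal modes and the decay of massive fields*, arXiv:2401.15156.
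17. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
18. J. L. Dunham, Phys. Rev. **41**, 713 (1932).
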